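\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[english]{babel}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\G}{\mathcal{G}_2}
\newcommand{\E}{\mathcal{E}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\bx}{\hspace*{\fill}$\Box$\vspace{1ex}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{A uniform normal form for real symmetric $7\times7$-matrices under
  conjugation by $\G$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Darp\"o found normal forms for the real symmetric $7\times7$-matrices under conjugation by
the compact group $\G$, through a case analysis of the fifteen patterns of eigenvalue
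multiplicities. We give a short, self-contained solution of the same problem. For four of
the patterns, the spectrum determines the orbit. For the other eleven, a single formula
lists every orbit exactly once. Its parameters are an angle and a matrix with four rows and
at most three columns.
\end{abstract}

\noindent
Mathematics Subject Classification 2020: 15A21, 17A20, 17A35, 17A36.\\
Keywords: Normal form, vector product, Cayley triple, echelon form, flexible division
algebra.

\section{Introduction}\label{intro}

Let $V$ be a 7-dimensional Euclidean space carrying a \emph{vector product}, that is, an
anti-commutative bilinear multiplication such that $u,v,uv$ are orthonormal for every
orthonormal pair $u,v$. The orthogonal transformations of $V$ that respect the
multiplication form the compact exceptional Lie group $\G$. It acts on the symmetric
endomorphisms of $V$ by
\begin{equation}\label{action}
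  \delta\cdot g=g^{-1}\delta g .
\end{equation}
The \emph{normal form problem} asks for an explicit cross-section: a list containing
exactly one element of each orbit.

The problem comes from the theory of finite-dimensional real division algebras. Such an
algebra is \emph{flexible} if it satisfies $x(yx)=(xy)x$, and \emph{quadratic} if it is
unital and $1,x,x^2$ are always linearly dependent. By work of Benkart, Britten and Osborn
\cite{bbo} and of Darp\"o \cite{coll}, the flexible division algebras are classified as soon
as the quadratic ones of dimension 8 are. These are described by the following result of
Cuenca Mira et al., which serves here only as motivation.

\begin{prop}\label{cuenca} {\rm(\cite{malaga}; see \cite[Section~1]{darpo}.)}
  For a positive definite symmetric endomorphism $\delta$ of $V$, let $\mathcal{A}_\delta$
  be $\R\times V$ with the product
  \[
    (a,x)(b,y)=\bigl(ab-\langle x,y\rangle,\;ay+bx+\delta((\delta x)(\delta y))\bigr).
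  \]
  Up to isomorphism, the $\mathcal{A}_\delta$ are precisely the 8-dimensional real flexible
  quadratic division algebras. Two of them are isomorphic exactly when their endomorphisms
  lie in the same orbit of (\ref{action}).
\end{prop}

The normal form problem was solved by Darp\"o \cite{darpo}. He sorts the endomorphisms into
fifteen types according to the multiplicities of their eigenvalues, and constructs adapted
bases for one or a few types at a time. The answer occupies ten propositions, and several
types split into further subcases. The types with the most eigenvalues also require a
description of orthogonal matrices by iterated polar coordinates, and a study of how these
coordinates react to sign changes.

We solve the problem for all spectra without this case analysis. If some eigenvalue has
multiplicity at least five, the spectrum determines the orbit (Proposition~\ref{big}).
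Otherwise some sum $S$ of eigenspaces has dimension three. A unit vector $w$ orthogonal to
$S$ and to all products of elements of $S$ gives a decomposition
\[
  V=S\oplus\R w\oplus Sw,
\]
on which the multiplication depends on just one angle. What remains is to put a matrix with
four rows into echelon form and to fix its signs. This gives one cross-section for all
eleven remaining types (Theorem~\ref{main}). The representatives are in general different
matrices from those in \cite{darpo}. Those with positive eigenvalues classify the algebras
of Proposition~\ref{cuenca}.

Our proofs use no result from \cite{darpo}, but the ingredients have precedents.
Lemma~\ref{cayley} is classical, and we include the standard proof; compare
\cite[11.16]{cpp} and \cite[Proposition~2.3]{darpo}. It is also known that one angle
classifies the 3-dimensional subspaces of $V$ under $\G$, with generic stabiliser $\SO_3$;
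see \cite[Section~1]{bag} and the references there. When $S$ is not a subalgebra, $w$ is a
multiple of the vector constructed in \cite[Lemma~2.2]{darpo}. Echelon forms taken
eigenspace by eigenspace occur in the proof of \cite[Proposition~4.1]{darpo}. Making the
entries along a spanning forest positive is a familiar device in canonical forms for unitary
similarity \cite{fhs,ms}. The contribution of this article is the uniform reduction in
Section~\ref{eleven}, which makes these tools suffice for all eleven types at once.

Section~\ref{product} contains the two facts we need about the vector product, and
Section~\ref{normal} the normal forms. An elementary statement about matrices, used in
Section~\ref{normal} and independent of the rest, is proved in Section~\ref{reduced}.

Throughout, $X^\ast$ is the transpose of $X$, $\I_n$ is the identity matrix,
$e_1,e_2,\ldots$ are the standard basis vectors, and $A\oplus B$ is a block diagonal matrix.
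A \emph{sign matrix} is a diagonal matrix with diagonal entries $\pm1$. We write $C(D)$ for
the group of orthogonal matrices commuting with $D$, and $\E_\mu(\delta)$ for the
$\mu$-eigenspace of $\delta$.

\section{The vector product and 3-dimensional subspaces}\label{product}

The definition of a vector product implies that $xy$ is always orthogonal to $x$ and $y$.
Hence the trilinear form $\langle xy,t\rangle$ is alternating, and in particular
$\langle xy,t\rangle=\langle x,yt\rangle$. For a unit vector $x$, the map $t\mapsto xt$ is
therefore a skew-symmetric isometry of $x^\perp$, so its square is minus the identity. This
gives the first of the following identities, and polarisation in $x$ gives the second:
\begin{align}
  x(xt)&=-\|x\|^2t &&\text{if } t\perp x, \label{square}\\
  x(yt)&=-y(xt) &&\text{if $x,y,t$ are pairwise orthogonal.} \label{swap}
\end{align}
One calls $(u,v,z)$ a \emph{Cayley triple} when $u,v,uv,z$ are orthonormal. Every
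orthonormal pair extends to such a triple.

\begin{lma}\label{cayley}
  For every Cayley triple, $(u,v,uv,z,uz,vz,(uv)z)$ is an orthonormal basis of $V$. Any
  basis of this form is carried to any other by an element of $\G$.
\end{lma}

\textit{Proof:} By (\ref{square}) we have $u(uv)=-v$ and $v(uv)=u$, so $U=\spn\{u,v,uv\}$ is
closed under multiplication. For $x,y\in U$ it follows that
$\langle x,yz\rangle=\langle xy,z\rangle=0$. Thus $U$, $\R z$ and $Uz$ are mutually
orthogonal. Since $x\mapsto xz$ is isometric on $U$, the seven vectors are orthonormal.

For orthonormal $x,y\in U$, the identities (\ref{square}) and (\ref{swap}) give
\begin{align*}
  z(xz)&=x, & x(yz)&=-x(zy)=z(xy)=-(xy)z,\\
  x(xz)&=-z, & (xz)(yz)&=-y((xz)z)=yx.
\end{align*}
So all these bases have the same multiplication table, and the orthogonal map taking one to
another belongs to $\G$. \bx

We use one such basis to identify $V$ with $\R^7$. Then $e_3=e_1e_2$, and $e_{4+i}=e_ie_4$
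for $i=1,2,3$. Let $R_\alpha\in\SO_7$ be the rotation with
\[
  R_\alpha e_3=\cos\alpha\,e_3+\sin\alpha\,e_7,\qquad
  R_\alpha e_7=-\sin\alpha\,e_3+\cos\alpha\,e_7
\]
that fixes the other five basis vectors. As $e_7e_4=-e_3$, we have
\begin{equation}\label{rot}
  (R_\alpha e_i)e_4=R_\alpha e_{4+i}\qquad(i=1,2,3).
\end{equation}

Let $S\subset V$ be a 3-dimensional subspace. An \emph{axis} of $S$ is a unit vector
orthogonal to $S$ and to all products $xy$ with $x,y\in S$. The \emph{angle} of an
orthonormal basis $(u_1,u_2,u_3)$ of $S$ is the number $\alpha\in[0,\pi]$ with
$\cos\alpha=\langle u_1u_2,u_3\rangle$.

For example, let $\alpha\in[0,\pi]$. The triple $(R_\alpha e_1,R_\alpha e_2,R_\alpha e_3)$
has angle $\alpha$, and $e_4$ is an axis of its span, because (\ref{rot}) gives
$\langle(R_\alpha e_i)(R_\alpha e_j),e_4\rangle=\langle R_\alpha e_i,R_\alpha e_{4+j}\rangle=0$
for $i,j\leqslant3$. The next lemma reduces every triple to this example.

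\begin{lma}\label{axis}
  Let $(u_1,u_2,u_3)$ be an orthonormal basis of $S$, with angle $\alpha$.
  \begin{enumerate}
  \item If $0<\alpha<\pi$, then $S$ has an axis, unique up to sign. If $\alpha\in\{0,\pi\}$,
    then every unit vector in $S^\perp$ is an axis.
  \item Let $w$ be an axis. After a possible change of the sign of $w$, there is $g\in\G$
    such that $gR_\alpha$ maps the standard basis to
    \[ (u_1,u_2,u_3,w,u_1w,u_2w,u_3w). \]
  \end{enumerate}
\end{lma}

\textit{Proof:} An axis exists, since it need only be orthogonal to the six vectors $u_i$
and $u_iu_j$ ($i<j$). Let $w$ be any axis. Then $(u_1,u_2,w)$ is a Cayley triple, and we
expand $u_3$ in the associated basis. The vector $u_3$ is orthogonal to $u_1$, $u_2$ and
$w$, and also to $u_1w$ and $u_2w$, since
$\langle u_3,u_iw\rangle=\langle u_3u_i,w\rangle=0$. For a suitable sign of $w$ we therefore
have
\begin{equation}\label{u3}
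  u_3=\cos\alpha\;u_1u_2+\sin\alpha\;(u_1u_2)w .
\end{equation}
Lemma~\ref{cayley} provides $g\in\G$ taking $(e_1,e_2,e_4)$ to $(u_1,u_2,w)$. Equation
(\ref{u3}) says that $gR_\alpha e_3=u_3$, and the second assertion follows from (\ref{rot}).

Multiplying (\ref{u3}) by $u_1u_2$ gives $(u_1u_2)u_3=-\sin\alpha\;w$. This determines $w$
if $0<\alpha<\pi$. Otherwise $u_3=\pm u_1u_2$, so $S$ is closed under multiplication and all
unit vectors in $S^\perp$ are axes. \bx

\section{Normal forms}\label{normal}

Fix a spectrum $\p$, that is, a set of real eigenvalues with multiplicities adding up to
seven. The list of multiplicities is its \emph{type}. The set $\Sym_\p$ of symmetric
$7\times7$-matrices with spectrum $\p$ is stable under $\G$, so it is enough to find a
cross-section in each $\Sym_\p$.

\subsection{Types (7), (1,6), (2,5) and (1,1,5)}

Here the eigenvalues can be listed as $\lambda_1,\lambda_2,\mu,\mu,\mu,\mu,\mu$, where
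$\lambda_1,\lambda_2,\mu$ need not be distinct.

\begin{prop}\label{big}
  For these types, $\Sym_\p$ is the orbit of $\diag(\lambda_1,\lambda_2)\oplus\mu\I_5$.
\end{prop}

\textit{Proof:} Given $\delta\in\Sym_\p$, take orthonormal eigenvectors $u,v$ for
$\lambda_1,\lambda_2$. On $\{u,v\}^\perp$, the map $\delta$ is multiplication by $\mu$. Now
extend $(u,v)$ to a Cayley triple and apply Lemma~\ref{cayley}. \bx

\subsection{The other eleven types}\label{eleven}

Suppose that all multiplicities are at most four. Then some of them add up to three. This is
clear if 3 or 4 occurs among them. If not, then 1 occurs because seven is odd, and so does
either a 2 or two further 1's. We can therefore fix diagonal matrices
\[
  A=\diag(\lambda_1,\lambda_2,\lambda_3),\qquad
  D=\mu_1\I_{n_1}\oplus\cdots\oplus\mu_r\I_{n_r}
\]
with no common eigenvalue, such that $A\oplus D\in\Sym_\p$. We take the $\mu_i$ distinct,
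with $n_1\leqslant\cdots\leqslant n_r$, and we place a repeated eigenvalue of $A$ last. Any
such choice will do. Let $m\in\{1,2,3\}$ be the number of distinct eigenvalues of $A$. Then
\begin{equation}\label{CA}
  C(A)=(\Or_1)^{m-1}\times\Or_{4-m}\qquad\text{and}\qquad n_1\in\{1,2,4\}.
\end{equation}

For $\alpha\in[0,\pi]$ and a symmetric $4\times4$-matrix $B$ with the same spectrum as $D$,
put
\[
  M(\alpha,B)=R_\alpha\begin{pmatrix}A\\&B\end{pmatrix}R_\alpha^{-1}\in\Sym_\p .
\]
Call the pair $(\alpha,B)$ \emph{admissible} if $0<\alpha<\pi$ or $Be_1=\mu_1e_1$.

\begin{lma}\label{reduction}
  Every orbit in $\Sym_\p$ contains $M(\alpha,B)$ for some admissible pair. Two admissible
  pairs $(\alpha,B)$ and $(\alpha',B')$ give the same orbit if and only if
  \begin{equation}\label{equivB}
    B'=(1\oplus h)^\ast B\,(1\oplus h)\quad\text{and}\quad
    \cos\alpha'=\det h\,\cos\alpha
  \end{equation}
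  for some $h\in C(A)$.
\end{lma}

\textit{Proof:} Let $\delta\in\Sym_\p$, and let $S$ be the sum of its eigenspaces for the
eigenvalues of $A$. A \emph{frame} for $\delta$ consists of an orthonormal basis
$(u_1,u_2,u_3)$ of $S$ with $\delta u_i=\lambda_iu_i$, together with an axis $w$ of $S$. If
the angle $\alpha$ of the basis is $0$ or $\pi$, we require in addition that
$w\in\E_{\mu_1}(\delta)$. Frames exist by the first part of Lemma~\ref{axis}.

To a frame we attach the pair $(\alpha,B)$, where $B$ is the matrix of $\delta|_{S^\perp}$
in the orthonormal basis $(w,u_1w,u_2w,u_3w)$. This pair is admissible, and is unaffected by
the sign of $w$. The second part of Lemma~\ref{axis} yields $g\in\G$ with
$(gR_\alpha)^{-1}\delta\,(gR_\alpha)=A\oplus B$, that is, $g^{-1}\delta g=M(\alpha,B)$. This
proves the first assertion.

Next we show that, for fixed $u_1,u_2,u_3$, the matrix $B$ does not depend on $w$. If
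$0<\alpha<\pi$ or $n_1=1$, then $w$ is unique up to sign, and if $n_1=4$, then $B$ is scalar.
There remains the case $\alpha\in\{0,\pi\}$, $n_1=n_2=2$. Since $S^\perp=\R w\oplus Sw$, the
plane $E=\E_{\mu_1}(\delta)$ has an orthonormal basis $(w,xw)$ with $x=\sum x_iu_i\in S$.
The product of an orthonormal basis of $E$ depends, up to sign, only on $E$, and here it is
$w(xw)=x$. Hence
\[
  \E_{\mu_1}(B)=\spn\{(1,0,0,0)^\ast,\,(0,x_1,x_2,x_3)^\ast\}
\]
is independent of $w$. So is $B$, since its only other eigenspace is the orthogonal
complement of this one.

The other possible bases of $S$ are given by $u_j'=\sum_ih_{ij}u_i$ with $h\in C(A)$. Making
this substitution while keeping $w$ changes the pair by (\ref{equivB}), because
$\langle xy,t\rangle$ is alternating. Thus the pairs attached to the frames for $\delta$
make up exactly one equivalence class under (\ref{equivB}).

Elements of $\G$ carry frames to frames and preserve the attached pairs, so matrices in the
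same orbit have the same class. Conversely, two matrices with the same class both lie in the
orbit of one $M(\alpha,B)$. Finally, every admissible pair $(\alpha,B)$ is attached to a
frame for $M(\alpha,B)$, namely $u_i=R_\alpha e_i$, $w=e_4$. The second assertion
follows. \bx

The vector product plays no further part. To select one pair from each class, we use
matrices $X$ with four rows, cut into horizontal \emph{strips} of heights $n_1,\ldots,n_r$.
The \emph{graph} of $X$ has the rows and the columns as its vertices, and each non-zero
entry is an edge joining its row to its column. Read the non-zero entries column by column
from the left, each column from the top. An entry is \emph{leading} if its row and its column
are not yet connected by a path of earlier entries. We say that $X$ is \emph{reduced} if
\begin{itemize}
\item[(R1)] every strip is in echelon form: its zero rows come last, and the first non-zero
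  entries of its other rows move strictly to the right as one goes down;
\item[(R2)] every leading entry is positive.
\end{itemize}
When the first row and the first column contain no zeros, (R2) just says that their entries
are positive.

Given a $4\times m$-matrix $X$ with orthonormal columns, let $Q_X\in\SO_4$ have $X$ as its
first $m$ columns. Any fixed rule for completing $X$ will do. For instance, apply the
Gram--Schmidt process to the columns of $(X\mid\I_4)$, skipping dependent ones, and adjust
the sign of the last column.

\begin{thm}\label{main}
  Let $\mathcal{L}$ be the set of pairs $(\alpha,X)$ such that $X$ is a reduced
  $4\times m$-matrix with orthonormal columns and one of the following holds:
  \begin{enumerate}
  \item $\alpha=0$, and the first column of $X$ is $e_1$;
  \item $0<\alpha\leqslant\frac{\pi}{2}$;
  \item $\frac{\pi}{2}<\alpha<\pi$, and $X$ has neither a zero row nor an entry equal to
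    $1$.
  \end{enumerate}
  Then every $\G$-orbit in $\Sym_\p$ contains the matrix
  \[
    R_\alpha\begin{pmatrix}A\\&Q_X^\ast DQ_X\end{pmatrix}R_\alpha^{-1}
  \]
  for exactly one $(\alpha,X)\in\mathcal{L}$.
\end{thm}

\textit{Proof:} By the spectral theorem, the matrices $B$ under consideration are the
matrices $Q^\ast DQ$ with $Q\in\SO_4$. Let $B=Q^\ast DQ$ and $B'=Q'^\ast DQ'$ be two of them,
and let $X$ and $X'$ consist of the first $m$ columns of $Q$ and $Q'$. We claim that
(\ref{equivB}) holds for some $h\in C(A)$ if and only if
\begin{equation}\label{equivX}
  X'=kX\varepsilon\quad\text{and}\quad\cos\alpha'=\det k\,\cos\alpha
\end{equation}
for some $k\in C(D)$ and some sign matrix $\varepsilon$ of size $m$.

Indeed, the first equation of (\ref{equivB}) means that $Q'=kQ(1\oplus h)$ for some
$k\in C(D)$, and then $\det k=\det h$. The first equation of (\ref{equivX}) means that
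$Q'=kQ(\varepsilon\oplus h')$ for some $h'\in\Or_{4-m}$. By (\ref{CA}), the matrices
$\varepsilon\oplus h'$ are exactly the matrices $\pm(1\oplus h)$ with $h\in C(A)$. The sign
can be absorbed into $k$, as $\det(-k)=\det k$. This proves the claim. In particular, the
class of $(\alpha,B)$ does not change when $Q$ is replaced by $Q_X$.

By Lemma~\ref{reduction}, the orbits in $\Sym_\p$ thus correspond to the classes under
(\ref{equivX}) of those pairs $(\alpha,X)$ for which $0<\alpha<\pi$ or the first column of
$X$ lies in $\E_{\mu_1}(D)$. By Proposition~\ref{echelon} below, exactly one reduced $X$
occurs in each class. The same proposition tells us which angles occur with this $X$. They
form a set $\{\alpha,\pi-\alpha\}$ if some component of the graph of $X$ has an odd number
of rows, and otherwise there is only one.

As there are four rows in all, such a component exists if and only if some component has
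exactly one row. The columns being orthonormal, this happens if and only if $X$ has a zero
row or an entry $\pm1$. An entry $\pm1$ is alone in its row and column, so it equals $1$ by
(R2). For $0<\alpha<\pi$, conditions 2 and 3 therefore select exactly one pair from each
class.

For $\alpha\in\{0,\pi\}$, the first column must lie in $\E_{\mu_1}(D)$. For a reduced $X$,
this says that the first column is $e_1$. Then $X$ has an entry $1$, both angles occur in the
class, and condition 1 selects one of them. \bx

\subsection{The parameters for the individual types}

The solution is complete at this point. To illustrate it, we write out the conditions on
$X$, choosing $A$ with $m$ as small as possible.

For the types (3,4), (1,2,4) and (1,1,1,4), the matrix $D$ is scalar and $X$ consists of the
first $m$ columns of $\I_4$. The normal forms are $R_\alpha(A\oplus D)R_\alpha^{-1}$ with
$0\leqslant\alpha\leqslant\frac{\pi}{2}$.

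For the types (1,3,3), (2,2,3), (1,1,2,3) and (1,1,1,1,3) we have $m=1$. Here $X$ is any
unit vector with non-negative entries that vanishes outside the top rows of the strips.
Obtuse angles occur only when all four entries are positive.

For the types (1,2,2,2), (1,1,1,2,2) and (1,1,1,1,1,2) we have $m=2$. If $x$ and $y$ are the
columns of $X$, then (R2) says that all $x_i\geqslant0$, that $y_i\geqslant0$ whenever
$x_i=0$, and that the first non-zero product $x_iy_i$, if there is one, is positive. For
example, the reduced matrices of type (1,2,2,2) are
\[
  \begin{pmatrix}\cos\theta&a\sin\theta\\0&b\\ \sin\theta&-a\cos\theta\\0&c\end{pmatrix},
  \qquad
  \begin{pmatrix}1&0\\0&b\\0&c\\0&0\end{pmatrix},
  \qquad
  \begin{pmatrix}0&b\\0&0\\1&0\\0&c\end{pmatrix},
\]
where $0<\theta<\frac{\pi}{2}$, $a,b,c\geqslant0$, and the second column has length one. All
of them occur with $0<\alpha\leqslant\frac{\pi}{2}$. The first also occurs with
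$\frac{\pi}{2}<\alpha<\pi$ when $bc\neq0$, and the second also occurs with $\alpha=0$.

For the type (1,1,1,1,1,1,1) we have $m=3$, and (R1) is vacuous. So $X$ is any
$4\times3$-matrix with orthonormal columns and positive leading entries.

\section{Parametrisation by reduced matrices}\label{reduced}

In this section $D=\mu_1\I_{n_1}\oplus\cdots\oplus\mu_r\I_{n_r}$, with distinct $\mu_i$, may
have any size $n$. Thus $C(D)=\Or_{n_1}\times\cdots\times\Or_{n_r}$. Strips, graphs and
reduced matrices are defined for matrices with $n$ rows exactly as before.

\begin{prop}\label{echelon}
  Consider the transformations $X\mapsto kX\varepsilon$ of real $n\times m$-matrices, where
  $k\in C(D)$ and $\varepsilon$ is a sign matrix.
  \begin{enumerate}
  \item Every orbit contains exactly one reduced matrix.
  \item A reduced matrix is fixed by a transformation with $\det k=-1$ if and only if some
    component of its graph has an odd number of rows. (A zero row is such a component.)
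  \end{enumerate}
\end{prop}

\textit{Proof:} Apply the Gram--Schmidt process to the columns of a strip, skipping
dependent ones, and extend the result to an orthonormal basis. In this basis the strip is in
echelon form. Hence every orbit contains a matrix satisfying (R1).

Suppose that both $X$ and $kX\varepsilon$ satisfy (R1), and let $Y$ and $k_iY\varepsilon$ be
their $i$th strips. If the first $j$ columns of $Y$ have rank $d$, they span
$\spn\{e_1,\ldots,e_d\}$, and so do the first $j$ columns of $k_iY\varepsilon$. Thus $k_i$
preserves $\spn\{e_1,\ldots,e_d\}$ for every $d\leqslant\mathrm{rank}\,Y$. Being orthogonal,
$k_i$ is the direct sum of a sign matrix and a block that acts only on the zero rows of $Y$.
Replacing each such block by a sign matrix of the same determinant, we obtain
\begin{equation}\label{signs}
  kX\varepsilon=\sigma X\varepsilon\quad
  \text{for a sign matrix $\sigma$ with }\det\sigma=\det k .
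\end{equation}

A pair $(\sigma,\varepsilon)$ of sign matrices assigns a sign to each vertex of the graph,
and multiplies each non-zero entry by the signs at its two ends. It preserves (R1), the
graph and the positions of the leading entries. By construction, the leading entries form a
spanning tree in each component. Choosing signs outwards from a root in each tree, we can
make them all positive. So every orbit contains a reduced matrix.

If $X$ and $\sigma X\varepsilon$ are both reduced, then the two ends of each leading entry
carry the same sign, so the signs are constant on components. Any assignment that is constant
on components fixes $X$. Together with (\ref{signs}), this proves uniqueness. It also proves
the second assertion, since such an assignment with $\det\sigma=-1$ exists exactly when some
component has an odd number of rows. \bx

The argument also parametrises the symmetric $n\times n$-matrices with the spectrum of $D$.
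Such a matrix is $Q^\ast DQ$ for some $Q\in\Or_n$, and $Q$ is unique up to left
multiplication by $C(D)$. By (\ref{signs}) with $\varepsilon=\I_n$, exactly one choice of $Q$
satisfies (R1) and has a positive first non-zero entry in every row. This is the
parametrisation that \cite[Proposition~4.1]{darpo} expresses in polar coordinates.

\end{document}
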